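# A short proof of the Gross–Pitaevskii limit of BCS theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hainzl and Seiringer proved that the zero-temperature BCS functional with periodic electric and magnetic fields reduces at low density to the Gross–Pitaevskii functional. We give a short, self-contained proof. The nonlinear term is obtained by expanding one square, using only Hilbert–Schmidt and operator norms. The proof also weakens the hypotheses on the fields and improves the relative error from $O(h^{1/5})$ to $O(h)$.

## 1. The theorem and earlier work

### 1.1 Statement

Let $\Omega=[0,1]^3$. "Periodic" means invariant under translations by $\mathbb Z^3$, and $\operatorname{Tr}$ is the trace per unit volume. We assume:

- $A:\mathbb R^3\to\mathbb R^3$ is periodic and Lipschitz, and $W:\mathbb R^3\to\mathbb R$ is periodic and bounded.
- $V\in L^{3/2}(\mathbb R^3)$ is real and even, and $-\Delta+V$ has lowest eigenvalue $-E_b<0$.

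Let $\varphi>0$ be the ground state of $-\Delta+V$, with $\|\varphi\|_2=1$. In the normalization of [HS], put
$$
\widehat\alpha_0(p)=\int\varphi(r)e^{-ip\cdot r}\,dr,\qquad 
g=\int(p^2+E_b)\,\widehat\alpha_0(p)^4\,\frac{dp}{(2\pi)^3}>0 .
$$

A *state* is a periodic operator on $L^2(\mathbb R^3)\oplus L^2(\mathbb R^3)$ of the form
$$
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1 .
$$
In particular $\alpha^*=\bar\alpha$, that is, $\alpha(x,y)=\alpha(y,x)$. With $K=(-ih\nabla+hA)^2+E_b+h^2W$, the BCS energy at $\mu=-E_b$ is
$$
\mathcal E^{\rm BCS}(\Gamma)=\operatorname{Tr}K\gamma+\int_{\Omega\times\mathbb R^3}V\Big(\frac{x-y}h\Big)|\alpha(x,y)|^2\,dx\,dy .
$$
It is $+\infty$ if $\operatorname{Tr}K\gamma=\infty$. With $D=-i\nabla+2A$, the Gross–Pitaevskii energy of $\psi\in H^1_{\rm per}$ is
$$
\mathcal E^{\rm GP}(\psi)=\int_\Omega\Big(\tfrac14|D\psi|^2+W|\psi|^2+g|\psi|^4\Big).
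$$
Let $E^{\rm BCS}$ and $E^{\rm GP}$ be the infima of these functionals.

**Theorem.** *There are $C,h_0>0$, depending only on $A,W,V$, such that the following hold for $0<h\le h_0$.*

*(a) $\;|E^{\rm BCS}-hE^{\rm GP}|\le Ch^2$.*

*(b) If a state satisfies $\mathcal E^{\rm BCS}(\Gamma)\le h(E^{\rm GP}+\epsilon)$ with $0\le\epsilon\le1$, then*
$$
\alpha=\frac h2\big(\psi(x)\,\widehat\alpha_0(-ih\nabla)+\widehat\alpha_0(-ih\nabla)\,\psi(x)\big)+\sigma ,
$$
*where $\psi\in H^1_{\rm per}$ and*
$$
\mathcal E^{\rm GP}(\psi)\le E^{\rm GP}+\epsilon+Ch,\qquad \int_{\Omega\times\mathbb R^3}|\sigma(x,y)|^2\,dx\,dy\le Ch .
$$

This contains Theorem 1 of Hainzl and Seiringer [HS]. They assume that $\widehat W(p)$ and $(1+|p|)\widehat A(p)$ are summable. They obtain $-Ch^{1/5}\le h^{-1}E^{\rm BCS}-E^{\rm GP}\le Ch$, and the errors $Ch^{1/5}$ and $Ch^{3/5}$ in (b).

### 1.2 Known proofs

The proof in [HS] rests on the semiclassical resolvent expansions of Frank, Hainzl, Seiringer and Solovej [FHSS], together with a momentum cutoff on $\psi$.

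The simplest earlier method that I know is due to Bräunlich, Hainzl and Seiringer [BHS], who build on Hainzl and Schlein [HSch]. They work on $\mathbb R^3$, include the direct and exchange terms, and obtain the relative error $O(h^{1/2})$. Frank, Lemm and Simon [FLS] adapt the method to Dirichlet domains, with error $O(h)$ in three dimensions apart from boundary effects. Calignano and Correggi [CC] treat trapped gases.

The method of [BHS, FLS] avoids resolvents. It has four main steps:

1. An a priori theorem shows that in a low-energy state $\alpha$ is close to a kernel $\alpha_\psi=h^{-2}\psi(\frac{x+y}2)\varphi(\frac{x-y}h)$.
2. Schatten norms of orders 4 and 6 are estimated for $\alpha_\psi$ and its gradient.
3. The trace of a product of four such kernels is expanded semiclassically.
4. The energy of a general state is compared with that of a state built from $\alpha_\psi$.

Neither paper covers the theorem of [HS]. Both omit the magnetic field, although they remark that it could be included. Neither is periodic, and [BHS] names the avoidance of periodic systems as a source of its simplification. Periodicity matters because Schatten norms per unit volume do not decrease with the exponent. For example, a Fourier multiplier can have a small Hilbert–Schmidt norm per unit volume and a large operator norm.

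### 1.3 What is new

**The quartic term.** Steps 2–4 are replaced by an exact operator inequality (Lemma 2(a)) and the expansion of one square (Lemma 4). We compare $\alpha\alpha^*$ directly with
$$
\tau=h^2\,\widehat\alpha_0(-ih\nabla)\,|\psi|^2\,\widehat\alpha_0(-ih\nabla).
$$
The main term is then exactly an autocorrelation of $|\psi|^2$. The square of $\alpha\alpha^*-\tau$ has a favourable sign and is dropped in the lower bound. No term of third or fourth order in the remainder of $\alpha$ has to be estimated there, so periodicity causes no difficulty.

**No separate a priori theorem.** The two expansions (Lemmas 3 and 4) hold for every $\alpha$ of finite kinetic energy, with errors homogeneous in a single norm. They serve for both the upper and the lower bound, and Step 1 follows from them in a few lines.

**The magnetic field.** It is handled by parity in the relative coordinate and the reality of $\varphi$.

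Several ingredients are borrowed. The projection onto $\varphi$ comes from [FHSS, HS], and its centre-of-mass form from [HSch]. The trial state, and the idea of replacing $\gamma$ by $\alpha\alpha^*+(\alpha\alpha^*)^2$, come from [HSch, BHS, FLS]. The one-sided product $\widehat\alpha_0(-ih\nabla)\psi$ is used for rough a priori bounds in [FHSS, HS]; here it gives the exact constant.

No lemma from these papers is used. We need only the inequalities of Hölder, Young and Sobolev and the standard facts stated in the next section.

## 2. Preliminaries

Throughout, $h$ is small, and all constants, including those in $O(\cdot)$, depend only on $A,W,V$. Norms of periodic functions are taken over $\Omega$. For $\psi\in H^1_{\rm per}$,
$$
\|\psi\|_6\le C\|\psi\|_{H^1},\qquad \|\psi(\cdot+z)-\psi\|_2\le|z|\,\|\nabla\psi\|_2 . \tag{1}
$$
Put $K_0=-h^2\Delta+E_b$. Since $A$ and $W$ are bounded, the Cauchy–Schwarz inequality gives
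$$
(1-Ch)K_0\le K\le(1+Ch)K_0 . \tag{2}
$$

**Traces.** For bounded periodic operators write $\langle B,B'\rangle=\operatorname{Tr}B^*B'$ and
$$
\|B\|_{\rm HS}^2=\langle B,B\rangle=\int_{\Omega\times\mathbb R^3}|B(x,y)|^2\,dx\,dy .
$$
By periodicity it does not matter whether $x$, $y$ or $(x+y)/2$ is the variable restricted to $\Omega$. As for the usual trace, $\operatorname{Tr}$ is cyclic, $\|B^*\|_{\rm HS}=\|B\|_{\rm HS}$, and $\|BB'\|_{\rm HS}\le\|B\|_{\rm op}\|B'\|_{\rm HS}$.

For $\gamma\ge0$, the expression $\operatorname{Tr}K\gamma$ means $\sup_{L>0}\operatorname{Tr}(\min(K,L)\gamma)$. It is additive and monotone in $\gamma$, and
$$
\operatorname{Tr}KBB^*=\|K^{1/2}B\|_{\rm HS}^2=\int_\Omega\|K^{1/2}B(\cdot,y)\|_2^2\,dy .
$$
The same holds for $K_0$.

**The bound state.** A real $V\in L^{3/2}$ is form bounded with respect to $-\Delta$ with relative bound zero. The essential spectrum of $-\Delta+V$ is $[0,\infty)$, and the eigenvalue $-E_b$ is simple with a positive eigenfunction [RS, §§XIII.4, XIII.12]. Hence $\varphi$ is even, and the form
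$$
q(f)=\int\big(|\nabla f|^2+(V+E_b)|f|^2\big),\qquad f\in H^1(\mathbb R^3),
$$
satisfies
$$
q(f+z\varphi)=q(f)\quad(z\in\mathbb C),\qquad \|f\|_{H^1}^2\le Cq(f)\quad\text{if }f\perp\varphi . \tag{3}
$$

**Lemma 1.** *We have $\varphi,\,V\varphi\in L^1$ and $|r|\varphi,\,|r|\nabla\varphi\in L^2$.*

*Proof.* Since $\varphi\in H^1\subset L^3$, we have $V\varphi\in L^1$. Then $\varphi=-(-\Delta+E_b)^{-1}V\varphi\in L^1$, because the Yukawa kernel is integrable.

Let $\chi(r)=\max(-L,\min(r_j,L))$. Testing the eigenvalue equation with $\chi^2\varphi$ gives $q(\chi\varphi)=\|\varphi\nabla\chi\|_2^2\le1$. The function $\chi\varphi$ is odd, so (3) gives $\|\chi\varphi\|_{H^1}\le C$. Let $L\to\infty$. ∎

## 3. Eliminating $\gamma$

From now on $\rho=\alpha\alpha^*$, so that $\bar\rho=\alpha^*\alpha$.

**Lemma 2.** *(a) Every state satisfies $\gamma\ge\rho+\rho^2$.*

*(b) If $\alpha$ is periodic, $\alpha^*=\bar\alpha$ and $\|\alpha\|_{\rm op}^2\le h/5$, then $\gamma=\rho+(1+h)\rho^2$ defines a state.*

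*Proof.* (a) We have
$$
0\le\begin{pmatrix}1&-\alpha\end{pmatrix}\Gamma\begin{pmatrix}1\\-\alpha^*\end{pmatrix}=\gamma-\rho-\alpha\bar\gamma\alpha^* .
$$
Since $\bar\gamma\ge0$, this gives $\gamma\ge\rho$, and hence $\bar\gamma\ge\alpha^*\alpha$. Inserting this in the same inequality gives $\gamma\ge\rho+\rho^2$.

(b) Since $\gamma\alpha=\alpha\bar\gamma$, the operator $\Gamma-\Gamma^2$ is block diagonal. Its blocks are
$$
\gamma-\gamma^2-\rho=\rho^2\big(h-2(1+h)\rho-(1+h)^2\rho^2\big)\ge0
$$
and its complex conjugate. Thus $0\le\Gamma\le1$. ∎

Define the quadratic form
$$
Q(\alpha)=\operatorname{Tr}K\rho+\int_{\Omega\times\mathbb R^3}V\Big(\frac{x-y}h\Big)|\alpha(x,y)|^2\,dx\,dy .
$$
By Lemma 2(a), every state of finite energy has $\operatorname{Tr}K\rho<\infty$ and
$$
\mathcal E^{\rm BCS}(\Gamma)\ge Q(\alpha)+\operatorname{Tr}K\rho^2 . \tag{4}
$$

We expand these two terms in Sections 4 and 5. There $\alpha$ is any bounded periodic operator with $\alpha^*=\bar\alpha$ and $\operatorname{Tr}K\rho<\infty$. No bound on its energy is assumed.

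## 4. The quadratic term

Use the coordinates $X=(x+y)/2$ and $r=(x-y)/h$, and write
$$
\alpha(x,y)=h^{-2}u(X,r).
$$
The function $u$ is periodic in $X$, even in $r$, and belongs to $H^1(\Omega\times\mathbb R^3)$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(\Omega\times\mathbb R^3,dX\,dr)$. Then $\|\alpha\|_{\rm HS}^2=h^{-1}\|u\|^2$.

Project onto the bound state:
$$
\psi(X)=\int\varphi(r)u(X,r)\,dr,\qquad u=\psi\varphi+\eta .
$$
Thus $\psi\in H^1_{\rm per}$ and $\eta(X,\cdot)\perp\varphi$. Let $D$ act on $X$, write $q(\eta)$ for $\int_\Omega q(\eta(X,\cdot))\,dX$, and set
$$
R=\tfrac14\|D\eta\|^2+h^{-2}q(\eta)\ge0,\qquad N^2=\|\psi\|_2^2+\tfrac14\|D\psi\|_2^2+R .
$$
For a periodic function $f$ let $f_\pm(X,r)=f(X\pm hr/2)$. By (1), (3) and Lemma 1,
$$
\|\psi\|_{H^1}\le CN,\qquad \|\eta\|+\|\nabla_r\eta\|\le ChN,\qquad \|u-\psi_\pm\varphi\|\le ChN . \tag{5}
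$$

**Lemma 3.** $\displaystyle\quad h^{-1}Q(\alpha)=\tfrac14\|D\psi\|_2^2+\int_\Omega W|\psi|^2+R+O(hN^2).$

*Proof.* Put $A_{\rm o}=\frac12(A_+-A_-)$ and $A_{\rm e}=A_++A_--2A(X)$. In the new coordinates,
$$
-ih\nabla_x+hA(x)=(-i\nabla_r+hA_{\rm o})+\tfrac h2(D+A_{\rm e}).
$$
Applied to $u$, the first summand gives an odd function of $r$ and the second gives an even one. These are orthogonal, so
$$
h^{-1}Q(\alpha)=\tfrac14\|(D+A_{\rm e})u\|^2+h^{-2}q(u)+\|A_{\rm o}u\|^2+\tfrac2h\operatorname{Re}(-i\nabla_ru,A_{\rm o}u)+(u,W_+u). \tag{6}
$$

Since $A$ is bounded and Lipschitz, $|A_{\rm o}|+|A_{\rm e}|\le C\min(1,h|r|)$. Using the bound $Ch|r|$ on $\psi\varphi$ and the bound $C$ on $\eta$, we get
$$
\|A_{\rm o}u\|+\|A_{\rm e}u\|\le ChN .
$$
Moreover $q(u)=q(\eta)$ and $\|Du\|^2=\|D\psi\|_2^2+\|D\eta\|^2\le4N^2$. So the first three terms in (6) add up to $\frac14\|D\psi\|_2^2+R+O(hN^2)$.

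Since $\varphi$ is real, $(-i\psi\nabla\varphi,A_{\rm o}\psi\varphi)$ is purely imaginary. Therefore
$$
|\operatorname{Re}(-i\nabla_ru,A_{\rm o}u)|\le\|\nabla_r\eta\|\,\|A_{\rm o}u\|+\|\psi A_{\rm o}\cdot\nabla\varphi\|\,\|\eta\|\le Ch^2N^2 ,
$$
and the fourth term is $O(hN^2)$.

By (5), the last term is
$$
(\psi_+\varphi,W_+\psi_+\varphi)+O(hN^2)=\int_\Omega W|\psi|^2+O(hN^2),
$$
where we shifted $X$ by $hr/2$. ∎

## 5. The quartic term

Let $[k]$ denote the operator with kernel $h^{-3}k((x-y)/h)$. Then $[k][l]=[k*l]$ and $\|[k]\|_{\rm op}\le\|k\|_1$. By Lemma 1, the commuting self-adjoint operators
$$
a=[\varphi]=\widehat\alpha_0(-ih\nabla),\qquad t=K_0a=[-V\varphi]
$$
are bounded uniformly in $h$.

For periodic functions $v_1,v_2$, acting by multiplication,
$$
\|v_1K_0^{-1/2}\|_{\rm op}\le Ch^{-1}\|v_1\|_3,\qquad 
\|v_1[k]v_2\|_{\rm HS}\le h^{-3/2}\|k\|_2\|v_1\|_3\|v_2\|_6 . \tag{7}
$$
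The first bound follows from $\|v_1f\|_2\le C\|v_1\|_3\|f\|_{H^1(\mathbb R^3)}$, which is Hölder's and Sobolev's inequality on each unit cube. The second is Hölder's inequality in $y$, applied to
$$
\|v_1[k]v_2\|_{\rm HS}^2=h^{-3}\int|k(r)|^2\int_\Omega|v_1(y+hr)|^2|v_2(y)|^2\,dy\,dr .
$$
Since $a=K_0^{-1/2}tK_0^{-1/2}$, the first bound and its adjoint show that all products below define bounded operators.

Set
$$
n=|\psi|^2,\qquad \beta=h\,a\psi,\qquad \tau=\beta\beta^*=h^2\,ana,\qquad \xi=\alpha-\beta .
$$
The kernel of $\beta$ is $h^{-2}\psi_-\varphi$, so (1) and (5) give
$$
\|\xi\|_{\rm HS}\le Ch^{1/2}N,\qquad \|n\|_3=\|\psi\|_6^2\le CN^2 . \tag{8}
$$

**Lemma 4.** $\displaystyle\quad \operatorname{Tr}K_0\rho^2=hg\|\psi\|_4^4+\|K_0^{1/2}(\rho-\tau)\|_{\rm HS}^2+O(h^2N^4).$

*Proof.* Let $S=K_0\tau=h^2\,tna$. Both $\tau$ and $S$ have finite Hilbert–Schmidt norm by (7). Expanding the square gives
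$$
\operatorname{Tr}K_0\rho^2=\|K_0^{1/2}\rho\|_{\rm HS}^2=\langle\tau,S\rangle+2\operatorname{Re}\langle S,\rho-\tau\rangle+\|K_0^{1/2}(\rho-\tau)\|_{\rm HS}^2 .
$$
Write $a^2=[k_1]$ and $at=[k_2]$, where $k_1=\varphi*\varphi$ and $k_2=-\varphi*(V\varphi)$. By Lemma 1 and Young's inequality, $(1+|r|)k_1$ and $k_2$ belong to $L^2$. Hence $\int(1+|r|)|k_1k_2|<\infty$. By Plancherel's theorem, $\int k_1k_2=g$.

*The main term.* By cyclicity,
$$
\langle\tau,S\rangle=h^4\big\langle n[k_1],[k_2]n\big\rangle=h\int k_1(r)k_2(r)\int_\Omega n(y+hr)\,n(y)\,dy\,dr .
$$
By Hölder's inequality and (1), the inner integral differs from $\|\psi\|_4^4$ by at most
$$
\|n\|_3\,\|n(\cdot+hr)-n\|_{3/2}\le2\|\psi\|_6^3\,\|\psi(\cdot+hr)-\psi\|_2\le Ch|r|N^4 .
$$
Thus $\langle\tau,S\rangle=hg\|\psi\|_4^4+O(h^2N^4)$.

*The cross term.* We have $S\beta=h^3\,t\,(n[k_1]\psi)$ and $\beta^*S=h^3(\bar\psi[k_2]n)\,a$. Hence (7) gives
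$$
\|S\|_{\rm op}\le ChN^2,\qquad \|S\beta\|_{\rm HS}+\|\beta^*S\|_{\rm HS}\le Ch^{3/2}N^3 .
$$
Since $\rho-\tau=\xi\beta^*+\beta\xi^*+\xi\xi^*$, it follows from (8) that
$$
|\langle S,\rho-\tau\rangle|\le\big(\|S\beta\|_{\rm HS}+\|\beta^*S\|_{\rm HS}\big)\|\xi\|_{\rm HS}+\|S\|_{\rm op}\|\xi\|_{\rm HS}^2\le Ch^2N^4 .
$$
This proves the lemma. ∎

## 6. Proof of the theorem

### Lower bound and approximate minimizers

Since $E^{\rm GP}\le\mathcal E^{\rm GP}(0)=0$, it suffices to consider states with $\mathcal E^{\rm BCS}(\Gamma)\le h$. Combine (4), (2) and Lemmas 3 and 4, and drop the nonnegative terms $R$ and $\|K_0^{1/2}(\rho-\tau)\|_{\rm HS}^2$. This gives
$$
h^{-1}\mathcal E^{\rm BCS}(\Gamma)\ge\mathcal E^{\rm GP}(\psi)-Ch(N^2+N^4). \tag{9}
$$

It remains to bound $N$. By (4) we have $Q(\alpha)\le h$, so Lemma 3 gives $N^2\le C(1+\|\psi\|_2^2)$. Inserting this in (9) and using $\|\psi\|_4\ge\|\psi\|_2$, we obtain
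$$
1\ge g\|\psi\|_2^4-\|W\|_\infty\|\psi\|_2^2-Ch\big(1+\|\psi\|_2^4\big).
$$
For small $h$ this forces $\|\psi\|_2\le C$, and hence $N\le C$. Now (9) reads
$$
\mathcal E^{\rm GP}(\psi)\le h^{-1}\mathcal E^{\rm BCS}(\Gamma)+Ch .
$$
This proves the lower bound in (a) and the energy bound in (b).

The operator $\frac h2(\psi a+a\psi)$ has kernel $\frac12(\beta(x,y)+\beta(y,x))$. Since $\alpha$ is symmetric, $\sigma(x,y)=\frac12(\xi(x,y)+\xi(y,x))$. By (8), $\|\sigma\|_{\rm HS}^2\le\|\xi\|_{\rm HS}^2\le Ch$. This completes the proof of (b).

### Upper bound

The functional $\mathcal E^{\rm GP}$ is coercive and weakly lower semicontinuous on $H^1_{\rm per}$, so it has a minimizer $\psi$. The Euler–Lagrange equation $\frac14D^2\psi+W\psi+2g|\psi|^2\psi=0$ gives $\Delta\psi\in L^2(\Omega)$. Hence $\psi\in H^2_{\rm per}\subset L^\infty$.

Take $\alpha(x,y)=h^{-2}\psi(X)\varphi(r)$. Then $\eta=0$, $R=0$ and $N\le C$. The kernel of $\alpha$ is dominated by that of $h\|\psi\|_\infty[\varphi]$, and $K_0^{1/2}\beta=hK_0^{-1/2}t\,\psi$. Therefore
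$$
\|\alpha\|_{\rm op}+\|K_0^{1/2}\beta\|_{\rm op}\le Ch .
$$
Also,
$$
h\nabla_x\xi(x,y)=h^{-2}\Big((\psi-\psi_-)\nabla\varphi+\tfrac h2\varphi\nabla\psi\Big),
$$
so (1), (8) and Lemma 1 give $\|K_0^{1/2}\xi\|_{\rm HS}\le Ch^{1/2}$. From $\rho-\tau=\xi\alpha^*+\beta\xi^*$ we conclude that
$$
\|K_0^{1/2}(\rho-\tau)\|_{\rm HS}\le\|K_0^{1/2}\xi\|_{\rm HS}\|\alpha\|_{\rm op}+\|K_0^{1/2}\beta\|_{\rm op}\|\xi\|_{\rm HS}\le Ch^{3/2}.
$$

For small $h$, Lemma 2(b) shows that $\gamma=\rho+(1+h)\rho^2$ defines a state. By (2) and Lemmas 3 and 4, its energy is
$$
Q(\alpha)+(1+h)\operatorname{Tr}K\rho^2=h\,\mathcal E^{\rm GP}(\psi)+O(h^2)=hE^{\rm GP}+O(h^2).
$$
This is the upper bound in (a), and the theorem is proved. ∎

## References

[BHS] G. Bräunlich, C. Hainzl, R. Seiringer, *Bogolubov–Hartree–Fock theory for strongly interacting fermions in the low density limit*, Math. Phys. Anal. Geom. **19** (2016), 13. arXiv:1511.08047.

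[CC] A. Calignano, M. Correggi, *Derivation of the Gross–Pitaevskii theory for interacting fermions in a trap*, arXiv:2208.04584.

[FHSS] R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, *Microscopic derivation of Ginzburg–Landau theory*, J. Amer. Math. Soc. **25** (2012), 667–713. arXiv:1102.4001.

[FLS] R. L. Frank, M. Lemm, B. Simon, *Condensation of fermion pairs in a domain*, Calc. Var. Partial Differential Equations **56** (2017), 54. arXiv:1608.01088.

[HS] C. Hainzl, R. Seiringer, *Low density limit of BCS theory and Bose–Einstein condensation of fermion pairs*, Lett. Math. Phys. **100** (2012), 119–138. arXiv:1105.1100.

[HSch] C. Hainzl, B. Schlein, *Dynamics of Bose–Einstein condensates of fermion pairs in the low density limit of BCS theory*, J. Funct. Anal. **265** (2013), 399–423. arXiv:1203.2811.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
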